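# A least-squares collocation method for the single-layer equation on polyhedral surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collocation is widely used for first-kind boundary integral equations in three dimensions, but its stability on general triangulations is a long-standing open problem. We show that the standard scheme, with piecewise constants collocated at centroids, is not stable in general. Its matrix can be singular on every mesh of a shape-regular, quasi-uniform sequence. We also show that a fixed amount of overtesting restores stability. With a sufficiently large but bounded number of points per triangle, least-squares collocation converges at the Galerkin rate on every polyhedral surface, closed or open, and on all shape-regular meshes.

## 1. Introduction

Given a polyhedral surface $\Gamma\subset\mathbb R^3$ and a function $f$ on $\Gamma$, we seek a density $\varphi$ such that
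$$
V\varphi(x):=\int_\Gamma\frac{\varphi(y)}{4\pi|x-y|}\,d\sigma(y)=f(x)\qquad\text{for all }x\in\Gamma. \tag{1.1}
$$
This is the single-layer formulation of the Dirichlet problem for the Laplace equation. The precise setting is given in Sect. 2.

The simplest discretization takes $\varphi$ constant on each triangle of a mesh and imposes (1.1) at the centroids. On curves, collocation has a well-developed theory [1, 7]. On surfaces, the known proofs use Fourier analysis on uniform rectangular grids of a torus or a flat screen [5, 6]. For general Lipschitz boundaries, both the stability of the centroid scheme and the invertibility of its matrix are recorded as open in [14, 17].

Maierhofer and Huybrechs [12] analysed oversampled collocation on smooth closed curves. The analysis of Galerkin methods with quadrature in [15] raises the near-field quadrature order under refinement. General sampling theory [10] provides stable point sets of linear size, but selects them from the global function space. To our knowledge, no convergence theorem for (1.1) on general triangulations is known for collocation with a fixed pattern of points in each triangle.

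We use the overtesting argument that Chen, Cheung and Ling [3] applied to kernel methods for surface diffusion; see also [4, 16]. It combines a continuous a priori estimate with a sampling inequality and an inverse inequality to obtain stability. Convergence then follows by comparing the least-squares solution with a good trial function. Here the operator is nonlocal, and its natural range $H^{1/2}(\Gamma)$ has no point values. We therefore sample the harmonic potential element by element, and take the Galerkin solution as the comparison function.

Sect. 3 proves that a bounded number of points per triangle suffices (see Thm. 3.4). Sect. 4 answers the question about the centroid scheme in the negative (see Thm. 4.4), as Hon and Schaback [9] did for the invertibility of Kansa's method. Sect. 5 gives two applications, including the Helmholtz equation.

## 2. Notations and preliminaries

Throughout, $\Gamma$ is a compact, connected, two-dimensional topological manifold, with or without boundary, that is a finite union of flat triangles.

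### 2.1. Meshes

A *mesh* $\mathcal T$ is a decomposition of $\Gamma$ into finitely many closed triangles, any two of which meet in a common edge, a common vertex, or not at all. An element $T$ has diameter $h_T$, area $|T|$ and centroid $c_T$. We put $h=\max h_T$, and call $\mathcal T$ *quasi-uniform* with constant $\rho$ if $h\le\rho h_T$ for all $T$. Quasi-uniformity is not needed in Sect. 3.

**Assumption 1.** All angles of all elements are at least $\theta_0>0$.

Unless stated otherwise, constants $c,C>0$ depend only on $\Gamma$, $\theta_0$ and the polynomial degree $p$ fixed below.

Let $\omega_T$ be the set of elements that meet $T$. Boundedly many elements surround each vertex, and consecutive ones share an edge. Hence $\omega_T$ has at most $C$ members, all of diameter comparable to $h_T$. There is also $\vartheta=\vartheta(\Gamma,\theta_0)\in(0,1)$ such that
$$
\operatorname{dist}(T,T')\ge3\vartheta h_T\quad(T'\notin\omega_T),\qquad
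\operatorname{dist}(c_T,T')\ge3\vartheta h_T\quad(T'\ne T). \tag{2.1}
$$
To see this, consider the sum of the three nodal hat functions of $T$, and the cubic bubble function of $T$. Both are $C/h_T$-Lipschitz in the geodesic metric of $\Gamma$, which is equivalent to the Euclidean metric. The first equals $1$ on $T$, the second equals $1$ at $c_T$, and each vanishes on the respective $T'$.

By (2.1), the sets
$$
U_T:=\{x\in\mathbb R^3:\operatorname{dist}(x,T)<\vartheta h_T\}
$$
intersect only if their elements do. They therefore have bounded overlap.

### 2.2. Potentials and norms

Let $Sg(x)$ denote the integral in (1.1) with density $g$, for any $x\in\mathbb R^3$. Thus $Vg=Sg|_\Gamma$. Let $\mathcal K$ be the space of densities for which $S|g|$ is bounded. For $g\in\mathcal K$, the potential $Sg$ is defined at every point, and classical potential theory [11] gives
$$
\|g\|_V^2:=\int_\Gamma g\,Vg\,d\sigma=\int_{\mathbb R^3}|\nabla Sg|^2,\qquad
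\int_\Gamma gw\,d\sigma=\int_{\mathbb R^3}\nabla Sg\cdot\nabla w \tag{2.2}
$$
for all compactly supported Lipschitz functions $w$. On a Lipschitz boundary, the energy norm $\|\cdot\|_V$ is equivalent to the $H^{-1/2}(\Gamma)$-norm [15].

For a density $g$ and a bounded function $u$, define
$$
m_T(g):=\sup_{\mathbb R^3}S(|g|1_T),\qquad
[g]^2:=\sum_Th_T\,m_T(g)^2,\qquad
\|u\|_*^2:=\sum_Th_T\sup_T|u|^2 .
$$
Evaluating $S(|g|1_T)$ at a point of $T$ gives
$$
\|g\|_{L^1(T)}\le4\pi h_Tm_T(g),\qquad\text{and hence}\qquad \|g1_T\|_V^2\le4\pi h_Tm_T(g)^2 . \tag{2.3}
$$
By the Cauchy–Schwarz inequality,
$$
\Big|\int_\Gamma gu\,d\sigma\Big|\le4\pi[g]\,\|u\|_* . \tag{2.4}
$$
For $0<\alpha<2$ we have $\int_T|x-y|^{-\alpha}d\sigma(y)\le C_\alpha h_T^{2-\alpha}$. Hölder's inequality therefore yields
$$
m_T(g)\le C_qh_T^{1-2/q}\|g\|_{L^q(T)},\qquad 2<q\le\infty. \tag{2.5}
$$
Finally, the inequality $|a^{-1}-b^{-1}|\le|a-b|^{1/2}(a^{-3/2}+b^{-3/2})$ for $a,b>0$ gives
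$$
\int_T\Big|\frac1{|x-y|}-\frac1{|x'-y|}\Big|\,d\sigma(y)\le Ch_T^{1/2}|x-x'|^{1/2},\qquad x,x'\in\mathbb R^3. \tag{2.6}
$$

## 3. Overtested trial solution and its convergence

### 3.1. Trial spaces

Fix $p\ge0$, and let $\mathcal U$ be the space of discontinuous piecewise polynomials of degree at most $p$ on $\mathcal T$. The following inverse inequality is standard [8]. We include a proof that covers all our surfaces.

**Lemma 3.1.** *For all $\psi\in\mathcal U$,*
$$
c\,[\psi]^2\le\sum_Th_T^3\|\psi\|_{L^\infty(T)}^2\le C\|\psi\|_V^2 .
$$

**Proof.** The first inequality is (2.5). Denote the middle sum by $\Sigma$. Extend $\psi|_T$ to a polynomial $\psi_T$ on $\mathbb R^3$ that is constant in the normal direction. Let $\zeta\ge0$ be smooth, supported in the unit ball, and equal to $1$ on the ball of radius $1/2$. Put
$$
w(x)=\sum_Th_T\,\zeta\Big(\frac{x-c_T}{\vartheta h_T}\Big)\psi_T(x).
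$$
By (2.1), the summands have disjoint supports, and each support meets only its own element. Norm equivalence for polynomials gives $\int_\Gamma\psi w\,d\sigma\ge c\Sigma$ and $\|\nabla w\|_{L^2(\mathbb R^3)}^2\le C\Sigma$. Now (2.2) gives $c\Sigma\le C\|\psi\|_V\Sigma^{1/2}$. ∎

### 3.2. Collocation and overtesting

In each element choose a set $Y_T\subset T$ of at most $M$ points. We call the test points *$\delta$-dense*, with $0<\delta\le1$, if
$$
\sup_{x\in T}\operatorname{dist}(x,Y_T)\le\delta h_T\qquad\text{for all }T. \tag{3.1}
$$
For example, cut $T$ into $k^2$ congruent triangles and take their centroids. Then $\delta=1/k$ and $M=k^2$. The case $k=1$, $p=0$ is the centroid scheme.

The trial solution is defined by the diagonally weighted least-squares problem
$$
\varphi_Y:=\operatorname*{arg\,min}_{\psi\in\mathcal U}\|V\psi-f\|_Y,\qquad
\|u\|_Y^2:=\sum_Th_T\sum_{y\in Y_T}|u(y)|^2 . \tag{3.2}
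$$
Its matrix involves only single integrals over triangles.

### 3.3. Sampling and stability estimates

Define
$$
\operatorname{osc}_\delta(u)^2:=\sum_Th_T\sup\big\{|u(x)-u(x')|^2:\ x,x'\in T,\ |x-x'|\le\delta h_T\big\}.
$$
Under (3.1) we have the sampling inequality
$$
\|u\|_*\le\|u\|_Y+\operatorname{osc}_\delta(u). \tag{3.3}
$$
To bound the last term we split the potential into near and far fields, as in the local inverse estimates of Aurada et al. [2].

**Lemma 3.2.** *For $g\in\mathcal K$, $\psi\in\mathcal U$ and $0<\delta\le1$,*
$$
\operatorname{osc}_1(Vg)\le C\big(\|g\|_V+[g]\big),\qquad
\operatorname{osc}_\delta(V\psi)\le C\delta^{1/2}\|\psi\|_V .
$$

**Proof.** For each $T$ write $g=g_T^{\rm near}+g_T^{\rm far}$, where $g_T^{\rm near}$ is the restriction of $g$ to the elements of $\omega_T$. By (2.1), $Sg_T^{\rm far}$ is harmonic in $U_T$. The mean value property and (2.2) give
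$$
h_T^3\sup_T|\nabla Sg_T^{\rm far}|^2
\le C\int_{U_T}|\nabla Sg_T^{\rm far}|^2
\le C\int_{U_T}|\nabla Sg|^2+C\|g_T^{\rm near}\|_V^2 .
$$
Sum over $T$, using bounded overlap and (2.3). It follows that the far fields contribute at most $C\delta^2(\|g\|_V^2+[g]^2)$ to $\operatorname{osc}_\delta(Vg)^2$.

The near fields satisfy $|Sg_T^{\rm near}|\le\sum_{T'\in\omega_T}m_{T'}(g)$, so they contribute at most $C[g]^2$. This proves the first estimate.

For $g=\psi$ and $|x-x'|\le\delta h_T$, (2.6) gives the sharper bound
$$
|S\psi_T^{\rm near}(x)-S\psi_T^{\rm near}(x')|\le C\delta^{1/2}h_T\max_{T'\in\omega_T}\|\psi\|_{L^\infty(T')} .
$$
The near fields now contribute at most $C\delta\sum_Th_T^3\|\psi\|_{L^\infty(T)}^2$. Applying Lem. 3.1 to both contributions proves the second estimate. ∎

**Lemma 3.3.** *There is $\delta_0=\delta_0(\Gamma,\theta_0,p)>0$ such that, for $\delta_0$-dense test points,*
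$$
\|\psi\|_V\le C\|V\psi\|_Y\qquad\text{for all }\psi\in\mathcal U. \tag{3.4}
$$

**Proof.** By (2.4) and Lem. 3.1, $\|\psi\|_V^2\le C\|\psi\|_V\|V\psi\|_*$. Hence (3.3) and Lem. 3.2 give
$$
\|\psi\|_V\le C\|V\psi\|_Y+C_1\delta_0^{1/2}\|\psi\|_V ,
$$
with $C_1$ independent of $\delta_0$. Choose $\delta_0$ so that $C_1\delta_0^{1/2}\le1/2$. ∎

### 3.4. Convergence estimate

**Theorem 3.4.** *Let $\mathcal T$ satisfy Assumption 1. Let the test points be $\delta_0$-dense, with at most $M$ points per element, and let $\varphi\in\mathcal K$ solve (1.1). Then (3.2) has a unique solution, and*
$$
\|\varphi-\varphi_Y\|_V\le C\sqrt M\,\inf_{\psi\in\mathcal U}[\varphi-\psi]. \tag{3.5}
$$
*In particular, if $\varphi|_T\in H^s(T)$ for all $T$, with $0<s\le p+1$, then*
$$
\|\varphi-\varphi_Y\|_V\le C_s\sqrt M\,\Big(\sum_Th_T^{2s+1}|\varphi|_{H^s(T)}^2\Big)^{1/2}. \tag{3.6}
$$
*One can take $M=\lceil1/\delta_0\rceil^2$, independently of the mesh size and grading.*

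**Proof.** Uniqueness follows from (3.4).

Fix $\psi\in\mathcal U$. Let $\tilde\psi\in\mathcal U$ be obtained by adding to $\psi$ the elementwise mean of $\varphi-\psi$, and put $g=\varphi-\tilde\psi$. By (2.3) and (2.5), $[g]\le C[\varphi-\psi]$. Since $g$ has mean zero on every element, we may subtract a constant from $Vg$ on each element in (2.2). Then (2.3) and Lem. 3.2 give
$$
\|g\|_V^2\le4\pi[g]\operatorname{osc}_1(Vg)\le C[g]\big(\|g\|_V+[g]\big).
$$
Thus $\|g\|_V\le C[g]$.

Let $\varphi_G$ be the Galerkin solution, that is, the orthogonal projection of $\varphi$ onto $\mathcal U$ in the energy inner product. Put $e=\varphi-\varphi_G$. Both $\|e\|_V$ and $\|\varphi_G-\tilde\psi\|_V$ are at most $\|g\|_V$. By Lem. 3.1,
$$
\|e\|_V+[e]\le\|g\|_V+[g]+C\|\varphi_G-\tilde\psi\|_V\le C[\varphi-\psi].
$$
Galerkin orthogonality shows that $Ve$ has mean zero on every element. Therefore
$$
\|Ve\|_Y\le\sqrt M\,\|Ve\|_*\le\sqrt M\operatorname{osc}_1(Ve)\le C\sqrt M\,[\varphi-\psi].
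$$
Stability and the optimality of $\varphi_Y$ now give
$$
\|\varphi_Y-\varphi_G\|_V\le C\big(\|V\varphi_Y-f\|_Y+\|f-V\varphi_G\|_Y\big)\le2C\|Ve\|_Y .
$$
The triangle inequality proves (3.5).

For (3.6), choose $q>2$ with $H^s(T)\subset L^q(T)$. The Bramble–Hilbert lemma and scaling provide $\psi\in\mathcal U$ with
$$
\|\varphi-\psi\|_{L^q(T)}\le C_sh_T^{s-1+2/q}|\varphi|_{H^s(T)}.
$$
By (2.5), $m_T(\varphi-\psi)\le C_sh_T^s|\varphi|_{H^s(T)}$. ∎

For piecewise smooth $\varphi$, (3.6) gives the Galerkin order $h^{p+3/2}$. The proof uses denseness only through (3.4).

## 4. Collocation without overtesting

Now let $p=0$ and $Y_T=\{c_T\}$. For any finite family $\mathcal T$ of triangles, put
$$
a(x,T):=\frac1{|T|}\int_T\frac{d\sigma(y)}{|x-y|},\qquad A(\mathcal T):=\big(a(c_T,T')\big)_{T,T'\in\mathcal T}.
$$
In terms of the charges $q_T=|T|\psi|_T$, the centroid scheme reads $Aq=4\pi(f(c_T))_T$. We measure its stability by the scale-invariant number
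$$
\beta(\mathcal T):=h\,\sigma_{\min}(A(\mathcal T)),
$$
where $\sigma_{\min}$ is the smallest singular value.

On quasi-uniform meshes satisfying Assumption 1, *a uniform bound (3.4) is equivalent to a uniform lower bound on $\beta$*. Indeed, the middle sum in Lem. 3.1 is comparable to $h^{-1}|q|^2$, and $\|V\psi\|_Y^2$ is comparable to $h|Aq|^2$. So (3.4) implies $\beta\ge c$. Conversely, $\beta\ge c$ gives $[\psi]\le C\|V\psi\|_Y$. Then (2.4), (3.3) and Lem. 3.2 with $\delta=1$ give
$$
\|\psi\|_V^2\le C\|V\psi\|_Y\big(\|V\psi\|_Y+\|\psi\|_V\big),
$$
which implies (3.4).

We first find three triangles whose determinant changes sign as one vertex moves. We then insert a small copy of them into a stable mesh.

### 4.1. A sign change on a pentagon

For $\varepsilon>0$ and $t\in[\frac12,\frac32]$, consider the convex pentagon with vertices
$$
z_0=(0,0),\quad z_1=(2,-4\varepsilon),\quad z_2=(3,-3\varepsilon),\quad z_3=(4,0),\quad z_4=(t,\varepsilon).
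$$
Let $\mathcal P_t$ consist of the triangles $z_0z_1z_2$, $z_0z_2z_3$ and $z_0z_3z_4$.

**Lemma 4.1.** *For all sufficiently small $\varepsilon$, we have $\det A(\mathcal P_{1/2})>0>\det A(\mathcal P_{3/2})$.*

**Proof.** Let $\hat T_j$ be the three triangles for $\varepsilon=1$, with centroids $(x_j,y_j)$. Let $b_j$ be the density of the first coordinate of a uniformly distributed point of $\hat T_j$. It is a hat function of integral one. We have
$$
A_{ij}=\frac1{|\hat T_j|}\iint_{\hat T_j}\frac{dx\,dy}{\sqrt{(x-x_i)^2+\varepsilon^2(y-y_i)^2}} .
$$
The strip $|x-x_i|<\varepsilon$ contributes $O(1)$, by the substitution $x=x_i+\varepsilon s$. Outside the strip, the integrand differs from $|x-x_i|^{-1}$ by $O(\varepsilon^2|x-x_i|^{-3})$, which also contributes $O(1)$. Since $b_j$ is Lipschitz,
$$
A_{ij}=2\log(1/\varepsilon)\,b_j(x_i)+O(1).
$$

The knots of $b_1,b_2,b_3$ are $(0,2,3)$, $(0,3,4)$ and $(0,t,4)$. Moreover $x_1=5/3$, $x_2=7/3$ and $x_3=(4+t)/3$, so $x_1,x_3\in[t,2]$. With $\lambda=1/(2(4-t))$,
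$$
\det\big(b_j(x_i)\big)=\det\begin{pmatrix}
x_1/3&x_1/6&\lambda(4-x_1)\\
4/9&7/18&5\lambda/3\\
x_3/3&x_3/6&\lambda(4-x_3)
\end{pmatrix}
=\frac{2\lambda}{9}(x_1-x_3)=\frac{1-t}{27(4-t)} .
$$
Here we subtracted twice the second column from the first. The result is positive at $t=1/2$ and negative at $t=3/2$. ∎

### 4.2. Inserting the pentagon into a mesh

Given a mesh $\mathcal T_1$, let $\mathcal T_n$ be obtained by cutting each element into $n^2$ congruent triangles. These meshes have the same angles and quasi-uniformity constant as $\mathcal T_1$.

**Lemma 4.2.** *For each mesh $\mathcal T_1$ and each $\beta_0>0$ there are $\theta_1,\rho_1>0$ with the following property. If $n\ge3$ and $\beta(\mathcal T_n)\ge\beta_0$, then six elements of $\mathcal T_n$ can be replaced by fourteen so that the new mesh has a singular matrix $A$. The new mesh has all angles at least $\theta_1$ and is quasi-uniform with constant $\rho_1$.*

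**Proof.** Dilate by the factor $n$. All elements then have size comparable to one, and $A^0:=A(\mathcal T_n)$ satisfies $\|(A^0)^{-1}\|\le C/\beta_0$. Constants in this proof depend only on $\mathcal T_1$.

*Step 1: the new mesh.* Take a vertex of $\mathcal T_n$ interior to a fixed element of $\mathcal T_1$, and make it the origin. Its six elements form a flat, convex, centrally symmetric hexagon $H$ that does not depend on $n$. Choose Cartesian coordinates in its plane so that the first axis misses the vertices of $H$. Label these vertices $w_0,\dots,w_5$ counterclockwise, with $w_0,w_1,w_2$ below the axis. Put $z_5=z_6=z_0$ and $w_6=w_0$.

Fix $\varepsilon$ so small that Lem. 4.1 holds and
$$
\det(w_k,\,z_{k+1}-z_k)>0\qquad\text{for }0\le k\le4,\quad t\in[\tfrac12,\tfrac32]. \tag{4.1}
$$
This is possible because (4.1) holds at $\varepsilon=0$. For small $\eta>0$, replace the six elements by

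- the three triangles of $\eta\mathcal P_t$;
- five needles $N_k$ with vertices $\eta z_k,\ w_k,\ \eta z_{k+1}$, for $0\le k\le4$;
- six triangles $F_k$ with vertices $\eta z_{k+1},\ w_k,\ w_{k+1}$, for $0\le k\le5$.

These form a combinatorial triangulation of a disc whose boundary is $\partial H$. By (4.1), all fourteen are positively oriented for small $\eta$, uniformly in $t$. A degree count then shows that they triangulate $H$. We obtain a mesh $\mathcal T(\eta,t)$, and identify $F_k$ with the old element $0w_kw_{k+1}$, to which it converges as $\eta\to0$.

*Step 2: interactions with the outer elements.* For each element $T$ outside $H$, put $\mu_T=(1+|c_T|)^{-2}$. A ball of radius $r\ge1$ contains at most $Cr^2$ centroids, so
$$
\sum_T\mu_T^2\le C. \tag{4.2}
$$
For $x,x'\in H$, we use (2.6) for nearby $T$ and differentiate the kernel for distant $T$. This gives
$$
|a(x,T)-a(x',T)|\le C|x-x'|^{1/2}\mu_T. \tag{4.3}
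$$
By (2.1), the function $y\mapsto|c_T-y|^{-1}$ is $C\mu_T$-Lipschitz on $H$. Suppose that corresponding vertices of two triangles $T',T''\subset H$ are at most $d$ apart. Matching points by their barycentric coordinates gives
$$
|a(c_T,T')-a(c_T,T'')|\le Cd\,\mu_T. \tag{4.4}
$$

*Step 3: interactions inside $H$.* These entries do not depend on $n$. For fixed $t$ and $\eta\to0$, the needle $N_k$ collapses to the segment $[0,w_k]$, and its centroid tends to $w_k/3$. The centroids of the $F_k$ stay away from all these segments. Comparison with a disc of equal area also gives $a(x,T)\le2(\pi/|T|)^{1/2}$ for every triangle. We deduce the following.

1. The block of the $F_k$ tends to the corresponding block of $A^0$. All entries in the row or column of an $F_k$ stay bounded.
2. In the row of $N_k$, the off-diagonal entries stay bounded. The diagonal entry tends to infinity, since by Fatou's lemma its lower limit is at least $\int_0^1 2(1-s)|s-\frac13|^{-1}ds=\infty$.
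3. The block of the pentagon equals $\eta^{-1}A(\mathcal P_t)$. Its rows have entries $O(\eta^{-1/2})$ in the needle columns, because $|N_k|\ge c\eta$.

*Step 4: the determinant.* Let $t\in\{\frac12,\frac32\}$. In $A(\mathcal T(\eta,t))$, subtract the column of $F_0$ from the eight columns of the needles and the pentagon. Then subtract the row of $F_0$ from the corresponding eight rows. Entries inside $H$ change by $O(1)$. By (4.3) and (4.4), the entries coupling these eight elements to an outer element $T$ become $O(\mu_T)$.

Next divide the row of each $N_k$ by $a(c_{N_k},N_k)$, and multiply the pentagon rows by $\eta$. None of these operations changes the sign of the determinant. By (4.2)–(4.4) and Step 3, the resulting matrix is
$$
\begin{pmatrix}
A^0+o(1)&O(1)\\
o(1)&\operatorname{diag}\big(I_5,A(\mathcal P_t)\big)+o(1)
\end{pmatrix}.
$$
The error terms are in the spectral norm as $\eta\to0$, uniformly in $n$.

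Since $\|(A^0)^{-1}\|\le C/\beta_0$, the Schur complement of the first block is $\operatorname{diag}(I_5,A(\mathcal P_t))+o(1)$. We can therefore fix $\eta=\eta(\mathcal T_1,\beta_0)$ such that
$$
\operatorname{sign}\det A(\mathcal T(\eta,t))=\operatorname{sign}\det A^0\cdot\operatorname{sign}\det A(\mathcal P_t),\qquad t\in\{\tfrac12,\tfrac32\}.
$$
By Lem. 4.1 and continuity, the determinant vanishes at some $t\in(\frac12,\frac32)$. For this fixed $\eta$, the fourteen triangles range over a compact family of nondegenerate triangles as $t$ varies. This gives $\theta_1$ and $\rho_1$. ∎

### 4.3. Stable background meshes

To obtain singular matrices with uniform mesh constants, we need a sequence to which Lem. 4.2 applies. We use Onsager's device [13] of spreading point charges over disjoint spheres.

**Lemma 4.3.** *We have $\inf_n\beta(\mathcal T_n)>0$ if $\mathcal T_1$ is a single equilateral triangle. The same holds for a suitable mesh $\mathcal T_1$ of a polyhedral torus that bounds a Lipschitz domain.*

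**Proof.** Number the elements, and choose radii $r_i$ so that the open balls $B(c_i,r_i)\subset\mathbb R^3$ are disjoint. By Newton's theorem, uniform unit charges on their boundary spheres have the energy matrix
$$
G_{ii}=1/r_i,\qquad G_{ij}=1/|c_i-c_j|\quad(i\ne j).
$$
Thus $G$ is positive semidefinite. With $E=A-G$, we obtain
$$
q^TAq\ge\sum_id_iq_i^2,\qquad d_i:=E_{ii}-\frac12\sum_{j\ne i}\big(|E_{ij}|+|E_{ji}|\big). \tag{4.5}
$$
It suffices to prove $d_i\ge c/h$.

*The planar lattice.* Consider the equilateral tiling with circumradius $1$, and take $r_i=1/2$. Each centroid has $3,6,3,6$ other centroids at distances $1,\sqrt3,2,\sqrt7$, respectively. All remaining centroids are at distance at least $3$.

Put $\ell=\log(2+\sqrt3)$. Consider a right triangle with legs $b$ and $b\sqrt3$. In polar coordinates, the integral over it of the reciprocal distance to its $60^\circ$ vertex equals $b\ell$.

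Seen from its own centroid, an element consists of six such triangles with $b=1/2$. Seen from an adjacent centroid, it consists of two with $b=1$, minus two with $b=1/2$. The element has area $3\sqrt3/4$, so
$$
A_{ii}=3a_0,\qquad A_{ij}=a_0\ \text{ for adjacent elements},\qquad a_0=\frac{4\ell}{3\sqrt3}\in(1.0137,\,1.0139).
$$
In particular, $E_{ii}=3a_0-2>1.04$.

For the other entries we use the Legendre expansion of the kernel about $c_j$. Let $y$ be the position relative to $c_j$, and let $\langle\cdot\rangle$ denote the mean over the element. In barycentric coordinates,
$$
|y|^2=1-3(\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3).
$$
This gives $\langle|y|^2\rangle=1/4$ and $\langle|y|^4\rangle=1/10$. Hence $\langle|y|^k\rangle\le40^{-1/2}<0.16$ for all $k\ge3$.

Put $r=|c_i-c_j|$. The term of degree one vanishes. The second moments are isotropic in the plane, so the term of degree two is $1/(16r^3)$. Since the Legendre polynomials are bounded by one on $[-1,1]$,
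$$
|E_{ij}|\le\tau(r):=\frac1{r^3}\Big(\frac1{16}+\frac{0.16}{r-1}\Big),\qquad r>1.
$$
The first four shells contribute at most
$$
3(a_0-1)<0.05,\qquad6\tau(\sqrt3)<0.33,\qquad3\tau(2)<0.09,\qquad6\tau(\sqrt7)<0.06 .
$$
For $r\ge3$ we have $\tau(r)\le0.1425\,r^{-3}$. The function $|x|^{-3}$ is subharmonic in the punctured plane. Averaging it over the disjoint discs of radius $1/2$ about the centroids bounds the remaining contribution by
$$
0.1425\cdot\frac4\pi\int_{|x|\ge5/2}|x|^{-3}dx=0.456 .
$$
The same bounds hold for $E_{ji}$. Thus $d_i>1.04-0.99=0.05$, for the tiling and for every finite part of it. This proves the first claim.

*The torus.* Parametrize a smooth torus by
$$
X(\phi,s)=\big((2+\cos\theta)\cos\phi,\ (2+\cos\theta)\sin\phi,\ \sin\theta\big),\qquad ds=\frac{d\theta}{2+\cos\theta}.
$$
This map is conformal, with period $2\pi$ in $\phi$ and $2\pi/\sqrt3$ in $s$. The equilateral tiling of side $2\pi/(\sqrt3m)$, with one family of edges parallel to the $s$-axis, has both periods. Let $X_m$ be the piecewise affine interpolant of $X$ on this tiling.

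As $m\to\infty$, $DX_m\to DX$ uniformly. For large $m$, the maps $X_m$ are therefore uniformly bi-Lipschitz embeddings, and their images bound Lipschitz polyhedra. Let $\mathcal T_1^m$ be the image mesh. On $\mathcal T_n^m$, let $r_i$ be half the distance from $c_i$ to the nearest other centroid, and let $R_i$ be the circumradius of element $i$.

We claim that $R_id_i\ge0.04$ for all $n$ and $i$ once $m$ is large. Otherwise, choose violating elements along a sequence $m\to\infty$, and rescale so that $c_i=0$ and $R_i=1$. The preimage of any fixed ball lies within boundedly many lattice steps of the chosen element. There $DX_m$ differs by $o(1)$ from a constant conformal map. After rotations, the meshes therefore converge on bounded sets to the planar tiling.

At large distance $r$, Taylor expansion about the centroids gives $|E_{ij}|+|E_{ji}|\le Cr^{-3}$. A ball of radius $r$ contains at most $Cr^2$ centroids. The elements beyond distance $L$ thus contribute at most $C/L$ to $d_i$, uniformly in $m$ and $n$. It follows that $\liminf d_i\ge0.05$, a contradiction. Fixing a large $m$ completes the proof. ∎

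**Theorem 4.4.** *Consider piecewise constant centroid collocation for (1.1).*

1. *There is a Lipschitz polyhedron whose boundary carries a sequence of meshes with $h\to0$, a common lower angle bound and a common quasi-uniformity constant, such that every collocation matrix is singular. The same holds on a flat equilateral triangle.*
2. *Every polyhedral surface carries a sequence of meshes with $h\to0$, a common lower angle bound and a common quasi-uniformity constant, along which $\beta\to0$.*
3. *Every polyhedral surface carries arbitrarily fine meshes with singular collocation matrices.*

**Proof.** Part 1 follows from Lems. 4.2 and 4.3.

For the other parts, start from any mesh $\mathcal T_1$. If $\liminf\beta(\mathcal T_n)=0$, a subsequence proves part 2. Otherwise Lem. 4.2 applies with one $\beta_0$ for all large $n$, and gives a sequence with $\beta=0$.

For part 3, fix any $n\ge3$. Either $A(\mathcal T_n)$ is already singular, or Lem. 4.2 applies with $\beta_0=\beta(\mathcal T_n)$. ∎

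## 5. Examples

Both examples are analytical consequences of the preceding results.

### Example 1: Convergence of the centroid scheme on regular meshes

On the meshes of Lem. 4.3, $\beta$ is bounded below, so (3.4) holds with $Y_T=\{c_T\}$. The proof of Thm. 3.4 then gives (3.5) and (3.6) for the centroid scheme itself. In particular, it converges with order $h^{3/2}$ for piecewise $H^1$ solutions on this closed polyhedral surface.

By Lem. 4.2, retriangulating only six elements makes the same scheme singular. The overtested scheme converges on both families, provided the test points are dense enough for their common angle bound.

### Example 2: The Helmholtz equation

Fix $\kappa>0$, allow complex densities, and let $V_\kappa$ have the kernel $e^{i\kappa|x-y|}/(4\pi|x-y|)$. Suppose the Galerkin method is stable, in the sense that for some $\gamma>0$,
$$
\gamma\|\psi\|_V\le\sup_{0\ne\chi\in\mathcal U}\frac{\big|\int_\Gamma\chi\,V_\kappa\psi\,d\sigma\big|}{\|\chi\|_V}\qquad\text{for all }\psi\in\mathcal U. \tag{5.1}
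$$
This holds uniformly on all sufficiently fine meshes if $\Gamma$ bounds a Lipschitz domain and $\kappa^2$ is not an interior Dirichlet eigenvalue [15].

**Corollary 5.1.** *Under (5.1), Thm. 3.4 holds for the equation $V_\kappa\varphi=f$, with $\delta_0$ and the constants also depending on $\kappa$ and $\gamma$.*

**Proof.** The difference $K=V_\kappa-V$ has the kernel $k(z)=(e^{i\kappa|z|}-1)/(4\pi|z|)$. This kernel is locally Lipschitz, with second derivatives $O(1/|z|)$, so $k\in H^2_{\rm loc}(\mathbb R^3)$.

Let $\zeta$ be a smooth cutoff equal to one near $\Gamma$. Apply (2.2) with $w=\zeta\,k(x-\cdot)$ and with $w=\zeta\,(k(x-\cdot)-k(x'-\cdot))$. On any fixed ball, this bounds the supremum and the Lipschitz constant of $Kg$ by $C\|g\|_V$.

Since $\sum_Th_T^3\le C$, it follows that $\operatorname{osc}_\delta(Kg)\le C\delta\|g\|_V$. Hence Lem. 3.2 holds for $V_\kappa$. Applying (2.2) with $w=\zeta Kg$ also gives
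$$
\Big|\int_\Gamma\chi\,V_\kappa g\,d\sigma\Big|\le C\|\chi\|_V\|g\|_V. \tag{5.2}
$$

By (5.1), (2.4) and Lem. 3.1, we have $\|\psi\|_V\le C\|V_\kappa\psi\|_*$. Lem. 3.3 follows as before. In the proof of Thm. 3.4, take $\varphi_G$ to be the Galerkin solution for $V_\kappa$. Then (5.1) and (5.2) give $\|\varphi_G-\tilde\psi\|_V+\|e\|_V\le C\|g\|_V$. The residual $V_\kappa e$ again has mean zero on each element, so the remaining steps are unchanged. ∎

## 6. Conclusions

Shape regularity and quasi-uniformity guarantee neither stability nor unique solvability of centroid collocation for the single-layer equation (Thm. 4.4). A bounded number of test points per triangle restores both, and gives the Galerkin order of convergence on all polyhedral surfaces, including on locally refined meshes (Thm. 3.4 and Cor. 5.1).

Two quantitative questions remain. The angle bound in the counterexample is independent of $h$ but small, and we do not know whether a moderate bound such as $30^\circ$ would exclude failure. We have also not determined the smallest number of test points that suffices for a given angle bound.
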